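\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{notation}[equation]{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\affine}{\mathbb A}
\newcommand{\ints}{\mathbb Z}
\newcommand{\calI}{\mathscr I}
\newcommand{\minus}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Spec}{Spec}
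\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\qccd}{qccd}
\DeclareMathOperator{\etcd}{\acute{e}cd}
\renewcommand{\to}{\longrightarrow}

\title[\'Etale cohomological dimension and the diagonal]%
{\'Etale cohomological dimension, reduction to the diagonal and a criterion
of Kummini and Walther}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M.~Kummini and U.~Walther that
bounds the \'etale cohomological dimension of certain open subsets of
$\PP^n$ by $2n-3$. A reduction to the diagonal passes in one step from
constant to arbitrary coefficients. The argument needs no hypothesis on the
irreducible components of the complement, and it works for any bound on the
local arithmetic rank.
\end{abstract}

\maketitle

\section{Introduction}

For an ideal $I$ in a Noetherian ring, write $\ara I$ for its
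\emph{arithmetic rank}, the smallest number of equations that cut out the
zero set of $I$. One obstruction to finding few equations comes from \'etale
cohomology. Let $\Bbbk$ be a separably closed field, $\ell \neq \charact
\Bbbk$ a prime, and $U$ a $\Bbbk$-scheme of finite type. Its \emph{\'etale
$\ell$-cohomological dimension} is
\[
\etcd_\ell(U) := \sup \{ i : \HH^i(U_{\text{\'et}}, F) \neq 0
\text{ for some $\ell$-torsion sheaf } F \},
\]
and $\etcd(U)$ is the largest of these numbers as $\ell$ varies. If $U$ is the
complement in $\PP^n_\Bbbk$ of the zero set of $r \geqslant 1$ forms, then
\begin{equation}
\label{eq:globalBound}
\etcd_\ell(U) \leqslant n+r-1.
\end{equation}

Without global equations, upper bounds are harder to find, because the
constant sheaf need not detect $\etcd_\ell(U)$. A general theory is due to
G.~Lyubeznik~\cite{Lyu93}. Building on it, M.~Kummini and U.~Walther obtained
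the following criterion.

\begin{thm}[{\cite[Theorem~2.2]{KW10}}]
\label{thm:KW}
Let $\calI$ be the ideal sheaf of a closed subscheme $Z$ of $\PP^n_\Bbbk$
that has no isolated points, and put $U = \PP^n_\Bbbk \minus Z$. Then
$\etcd_\ell(U) \leqslant 2n-3$, provided that
\begin{enumerate}
\item \label{KW:ara} $\ara \calI_p \leqslant \min\{n-2,\, n - \dim
\overline{\{p\}} - 1\}$ at each non-generic point $p$ of $Z$,
\item \label{KW:components} any two irreducible components of $Z$ meet, and
the affine cone over each of them is analytically irreducible at its vertex,
and
\item \label{KW:constant} $\HH^i(U_{\text{\'et}}, \ints/\ell) = 0$ for
$i \geqslant 2n-2$.
\end{enumerate}
\end{thm}

They used it to disprove Lyubeznik's conjecture~\cite[p.~147]{Lyu02} that
\begin{equation}
\label{eq:conjecture}
\etcd(U) \geqslant \dim U + \qccd(U),
\end{equation}
where $\qccd$ denotes cohomological dimension for quasi-coherent sheaves.
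See~\cite{TV26} for a recent account of cases in which this inequality holds.

The proof in~\cite{KW10}, the only one we know of, first bounds
$\etcd_\ell(Y \minus Z)$ for every hypersurface $Y$. For this, hypotheses
\eqref{KW:ara} and~\eqref{KW:components} are transferred to the strict
Henselization of the cone over $Y$ at its vertex, where they are used to check
the three conditions of a vanishing criterion of
Lyubeznik~\cite[Theorem~4.5]{Lyu93}. A d\'evissage of constructible sheaves
then leads to hypothesis~\eqref{KW:constant}.

We replace these steps by one spectral sequence, \eqref{eq:diagonal} below,
which computes the cohomology of any constructible sheaf on an open set $j : W
\to \affine^N$ in terms of that sheaf and the sheaves $R^qj_*(\ints/\ell)$.
The only inputs are Artin vanishing, the K\"unneth formula, purity and the
Gysin sequence; no result of~\cite{KW10} or~\cite{Lyu93} is assumed. The
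outcome, Theorem~\ref{thm:main}, is that if $Z$ is \emph{locally} the zero set
of $r$ functions, then the bound~\eqref{eq:globalBound} holds as soon as it
holds for the constant sheaf. Theorem~\ref{thm:KW} follows on taking $r=n-2$.
In Example~\ref{ex:reisner} we recover the counterexample
to~\eqref{eq:conjecture}.

\medskip

Reduction to the diagonal is a classical device. It underlies the bounds for
local cohomological dimension of G.~Faltings~\cite{Fal80} and of C.~Huneke and
Lyubeznik~\cite{HL90}, whose \'etale analogues are in~\cite{Lyu93}, and also
P.~Deligne's approach to theorems of Barth type~\cite[Section~9]{FL81}.
Closest to our use of it is an estimate of S.~Arkhipov and
M.~Bondarko~\cite[Proposition~2.3(5)]{AB25}, who bound the depth of the
constant sheaf on an intersection by forming a product and counting the
equations of the diagonal. We make such a count with an arbitrary sheaf on one
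factor. The passage to the affine cone follows~\cite{Lyu93} and~\cite{KW10},
and the identification of stalks at the vertex with global cohomology is a
known argument; compare~\cite[Section~3.3]{BBLSZ}.

\section{\'Etale cohomological dimension}

We prove the criterion for an arbitrary number of local equations, and then
apply it to the Stanley--Reisner ideal of the real projective plane.

\begin{notation}
All schemes are separated and of finite type over $\Bbbk$. Put $\Lambda =
\ints/\ell$. A \emph{sheaf} is an \'etale sheaf of $\Lambda$-modules, and
cohomology is \'etale cohomology. We fix an isomorphism $\mu_\ell \simeq
\Lambda$ and drop Tate twists. For a sheaf $G$, set
\[
d(G) := \sup \{ \dim \overline{\{x\}} : G_{\bar x} \neq 0 \},
\]
so that $d(G) < 0$ means $G = 0$. On a product, $F \boxtimes G$ stands for
$\pr_1^*F \otimes_\Lambda \pr_2^*G$. Looking at stalks, one sees that
$d(F \boxtimes G) \leqslant d(F) + d(G)$.
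\end{notation}

\subsection*{Open subschemes of projective space}

\begin{thm}
\label{thm:main}
Let $\calI$ be the ideal sheaf of a closed subscheme $Z$ of $\PP^n_\Bbbk$, put
$U = \PP^n_\Bbbk \minus Z$, and let $r \geqslant 1$. Assume that
\begin{enumerate}
\item \label{main:ara} $\ara \calI_p \leqslant r$ at each closed point $p$ of
$Z$, and
\item \label{main:constant} $\HH^i(U, \Lambda) = 0$ for $i \geqslant n+r$.
\end{enumerate}
Then $\etcd_\ell(U) \leqslant n+r-1$.
\end{thm}

The heart of the proof is Lemma~\ref{lemma:diagonal}, which we will apply to
the cone over $U$. First we state the general theorems on which it rests.

\begin{discussion}
\label{disc:facts}
The number $\etcd_\ell(X)$ is at most $2\dim X$~\cite[VI.1.1]{Mil80}. It can
be tested on constructible sheaves of $\Lambda$-modules, since every
$\ell$-torsion sheaf is obtained from these by extensions and filtered
colimits~\cite[IX.2.9]{SGA4}.

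\smallskip\noindent
\emph{Artin vanishing} \cite[XIV.3.1]{SGA4}. For an affine morphism $f : X \to
S$ and a sheaf $G$ on $X$,
\begin{equation}
\label{eq:artin}
d(R^qf_*G) \leqslant d(G) - q.
\end{equation}
In particular, if $X$ is affine, then $\HH^q(X,G) = 0$ for $q > d(G)$.

\smallskip\noindent
\emph{K\"unneth formula} (\cite[III.1.6.4]{SGA5}; see
also~\cite[4.2.7]{BBD82}). For a morphism $j : W \to Y$ and a constructible
sheaf $F$ on $X$, one has on $X \times Y$
\begin{equation}
\label{eq:kunneth}
R^q(\id_X \times j)_*(F \boxtimes \Lambda) \simeq F \boxtimes R^qj_*\Lambda.
\end{equation}
(There are no Tor terms, as $\Lambda$ is a field.)

\smallskip\noindent
\emph{Purity} \cite[XVI.3, XVIII.3.2.5]{SGA4}. Let $f : X \to S$ be smooth of
pure relative dimension $c$, and let $D \subseteq X$ be the image of a section.
For every sheaf $F$ on $S$,
\begin{equation}
\label{eq:purity}
\HH^i_D(X, f^*F) \simeq \HH^{i-2c}(S,F).
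\end{equation}

\smallskip\noindent
\emph{Gysin sequence}. Let $\pi : W \to U$ be the complement of the zero
section in a line bundle, and $F$ a sheaf on $U$. By~\eqref{eq:purity} and
homotopy invariance~\cite[VI.4.20]{Mil80}, the long exact sequence for
cohomology with supports in the zero section reads
\[
\cdots \to \HH^i(U,F) \to \HH^i(W,\pi^*F) \to \HH^{i-1}(U,F) \to
\HH^{i+1}(U,F) \to \cdots.
\]
Hence, as in~\cite[Proposition~10.1]{Lyu93},
\begin{equation}
\label{eq:cone}
\HH^{> m}(W, \pi^*F) = 0 \quad\Longleftrightarrow\quad
\HH^{\geqslant m}(U,F) = 0.
\end{equation}
Indeed, `$\Leftarrow$' is immediate. For `$\Rightarrow$', the sequence embeds
$\HH^t(U,F)$ in $\HH^{t+2}(U,F)$ for all $t \geqslant m$, and these groups
vanish for large $t$.
\end{discussion}

The first lemma is a well-known form of Artin vanishing;
compare~\cite[4.2.3]{BBD82}.

\begin{lemma}
\label{lemma:equations}
Let $Y$ be the zero set of $r \geqslant 1$ functions on an affine scheme $X$,
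let $u : X \minus Y \to X$ be the inclusion, and let $G$ be a sheaf on $X$.
Then
\begin{enumerate}
\item \label{equations:local} $d(R^qu_*u^*G) \leqslant d(G) + r-1-q$ for all
$q$, and
\item \label{equations:global} $\HH^p_Y(X,G) = 0$ for $p > d(G) + r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V \subseteq X$ be a union of $r$ affine open sets, and $f : V \to S$ a
morphism to an affine scheme. We claim that $d(R^qf_*G) \leqslant
d(G)+r-1-q$, where $G$ also denotes its restrictions. For $r=1$ this
is~\eqref{eq:artin}. For $r>1$, write $V = V_1 \cup V_2$, where $V_1$ is affine
and $V_2$ is a union of $r-1$ affine open sets. Then $V_3 = V_1 \cap V_2$ is
such a union too. With $f_i = f|_{V_i}$, the claim follows by induction from
the Mayer--Vietoris sequence
\[
R^{q-1}f_{3*}G \to R^qf_*G \to R^qf_{1*}G \oplus R^qf_{2*}G.
\]
Now take $V = X \minus Y$. The choice $S = X$ gives~\eqref{equations:local}.
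The choice $S = \Spec \Bbbk$ gives $\HH^{p-1}(V,G) = 0$ for $p > d(G)+r$. In
this range $\HH^p(X,G) = 0$ as well, so~\eqref{equations:global} follows from
the exact sequence $\HH^{p-1}(V,G) \to \HH^p_Y(X,G) \to \HH^p(X,G)$.
\end{proof}

\begin{lemma}
\label{lemma:diagonal}
Let $j : W \to A = \affine^N_\Bbbk$ be an open immersion, with $N \geqslant
1$. If $d(R^qj_*\Lambda) \leqslant m-q$ for all $q$, then $\etcd_\ell(W)
\leqslant m$.
\end{lemma}

\begin{proof}
Let $F$ be a constructible sheaf on $W$, and let $\Delta \subseteq A \times A$
be the diagonal. The closed subset $D = \Delta \cap (A \times W)$ of $A \times
W$ lies in the open subset $W \times W$, and is the image of a section of
$\pr_1 : W \times W \to W$. By excision and~\eqref{eq:purity},
\[
\HH^i_D(A \times W,\, j_!F \boxtimes \Lambda) \simeq
\HH^i_D(W \times W,\, \pr_1^*F) \simeq \HH^{i-2N}(W,F).
\]
In view of~\eqref{eq:kunneth}, the Leray spectral sequence of $\id \times j : A
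\times W \to A \times A$, with supports in $\Delta$, is therefore
\begin{equation}
\label{eq:diagonal}
E_2^{pq} = \HH^p_\Delta(A \times A,\, j_!F \boxtimes R^qj_*\Lambda)
\Longrightarrow \HH^{p+q-2N}(W,F).
\end{equation}
We have $d(j_!F \boxtimes R^qj_*\Lambda) \leqslant N+m-q$, and $\Delta$ is the
zero set of $N$ functions. By
Lemma~\ref{lemma:equations}.\eqref{equations:global}, $E_2^{pq} = 0$ for $p+q >
2N+m$. Hence $\HH^{>m}(W,F) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m = n+r$. Let $v$ be the origin of $A = \affine^{n+1}_\Bbbk$, let $W$ be
the preimage of $U$ under the projection $A \minus \{v\} \to \PP^n_\Bbbk$, and
let $j : W \to A$ be the inclusion. Since $W$ is the complement of the zero
section in the tautological line bundle on $U$, it suffices by~\eqref{eq:cone}
to prove that $\etcd_\ell(W) \leqslant m$. Write $K^q = R^qj_*\Lambda$. By
Lemma~\ref{lemma:diagonal}, we need only show that $d(K^q) \leqslant m-q$ for
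all $q$.

By hypothesis~\eqref{main:ara}, $\PP^n_\Bbbk$ is covered by affine open sets on
each of which $Z$ is the zero set of $r$ functions. (Away from $Z$, use the
function $1$.) Their preimages are affine and cover $A \minus \{v\}$, so
Lemma~\ref{lemma:equations}.\eqref{equations:local} gives
\[
d(K^q|_{A \minus \{v\}}) \leqslant (n+1)+r-1-q = m-q.
\]
As $v$ is a closed point, this proves that $d(K^q) \leqslant m-q$ for $q
\leqslant m$. For $q>m$ it shows that $K^q$ is concentrated at $v$, and it
remains to see that its stalk there is zero.

In both ranges of $q$, Artin vanishing gives $\HH^p(A,K^q) = 0$ whenever $p>0$
and $p+q>m$. So in the Leray spectral sequence $\HH^p(A,K^q) \Longrightarrow
\HH^{p+q}(W,\Lambda)$, every differential that starts at a position $(0,q)$
with $q>m$ has zero target. For $q>m$, the stalk $K^q_v = \HH^0(A,K^q)$ is thus
a quotient of $\HH^q(W,\Lambda)$, which is zero by
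hypothesis~\eqref{main:constant} and~\eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KW}]
We may assume that $U \neq \varnothing$. Also $Z \neq \varnothing$,
by~\eqref{KW:constant}. Since $Z$ has no isolated points, none of its closed
points $p$ is generic, and~\eqref{KW:ara} gives $1 \leqslant \ara \calI_p
\leqslant n-2$. Apply Theorem~\ref{thm:main} with $r=n-2$.
\end{proof}

\begin{remark}
We have used~\ref{thm:KW}.\eqref{KW:ara} only at closed points.
Hypothesis~\ref{thm:KW}.\eqref{KW:components}, which does not follow from the
other two~\cite[Remark~2.25]{KW10}, has not been used at all.
Hypothesis~\ref{thm:KW}.\eqref{KW:constant} is of course necessary for the
conclusion.
\end{remark}

\subsection*{Reisner's ideal}

For completeness we derive the counterexample of Kummini and
Walther~\cite[Example~2.23]{KW10}. The local equations are the ones that they
quote from~\cite{Bar08}. For the constant sheaf we use Poincar\'e duality in
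place of their computation with extremal Betti numbers.

\begin{example}
\label{ex:reisner}
Suppose that $\charact \Bbbk = 2$, so that $\ell$ is odd. Let $I \subseteq R =
\Bbbk[x_0, \ldots, x_5]$ be the Stanley--Reisner ideal of the six-vertex
triangulation of $\mathbb{RP}^2$. Its zero set $Z \subseteq \PP^5_\Bbbk$ is a
union of ten coordinate planes, one for each triangle. Put $U = \PP^5_\Bbbk
\minus Z$. We check the hypotheses of Theorem~\ref{thm:main} with $r=3$.

The link of each vertex is a pentagon. So on the chart $x_0 = 1$, after
renumbering, $Z$ is defined by the monomials $x_1x_2$, $x_2x_3$, $x_3x_4$,
$x_4x_5$, $x_5x_1$. These have the same zero set as
\[
x_1x_2, \qquad x_5x_1 + x_3x_4, \qquad x_4x_5 + x_2x_3.
\]
Indeed, at a common zero of the three polynomials, $x_1=0$ or $x_2=0$. If
$x_1=0$, then $x_3x_4=0$, so $x_4x_5$ and $x_2x_3$ have zero sum and zero
product, and both vanish. The case $x_2=0$ is symmetric, and the other charts
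are treated in the same way. This gives~\ref{thm:main}.\eqref{main:ara}.

The cover of $Z$ by its planes has the same nerve as the cover of
$\mathbb{RP}^2$ by its closed triangles, and this nerve is homotopy equivalent
to $\mathbb{RP}^2$. Each non-empty intersection of the planes is a projective
space, so it is connected and has no $\HH^1$. By the spectral sequence of the
closed cover, $\HH^i(Z,\Lambda)$ agrees with the singular cohomology of
$\mathbb{RP}^2$ for $i \leqslant 1$. Thus $\HH^0(Z,\Lambda) = \Lambda$ and,
$\ell$ being odd, $\HH^1(Z,\Lambda) = 0$. The restriction map
$\HH^i(\PP^5_\Bbbk,\Lambda) \to \HH^i(Z,\Lambda)$ is therefore bijective for $i
\leqslant 1$. It is injective for $i=2$, because $Z$ contains a line. Hence
$\HH^{\leqslant 2}_c(U,\Lambda) = 0$, and $\HH^{\geqslant 8}(U,\Lambda) = 0$ by
Poincar\'e duality~\cite[VI.11.1]{Mil80}. This
gives~\ref{thm:main}.\eqref{main:constant}.

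We conclude that $\etcd(U) \leqslant 7$. On the other hand, $R/I$ has
projective dimension $4$ in characteristic two~\cite[Section~5.3]{BH93}. For a
square-free monomial ideal, this number is the largest $i$ for which the local
cohomology module $\HH^i_I(R)$ is non-zero~\cite[Theorem~1]{Lyu84}. So
$\qccd(U) = 3$, and the right-hand side of~\eqref{eq:conjecture} is $8$.
\end{example}

\end{document}
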